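\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of $W^{2,q}$ regularity]{A short proof of $W^{2,q}$ regularity for the $p$-Laplacian near $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mercuri, Riey and Sciunzi proved that solutions of the Dirichlet problem for $-\Delta_pu=f$ belong to $W^{2,q}$ when $p$ lies in a neighbourhood of $2$ determined by the Calder\'on--Zygmund constant. We give a short proof for the full range of exponents. The singular term is estimated by one application of the divergence theorem, and no uniform $C^{1,\alpha}$ or Lipschitz estimate is used. Critical points on the boundary are allowed. As a result, their theorem on the autonomous equation becomes a special case, and its sign and growth conditions can be dropped.
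\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain and let $p>1$. This note concerns the second derivatives of the solution of
\begin{equation}\label{EQ}
\begin{cases}
-\Delta_pu=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad\qquad
f\in X:=\begin{cases}
L^\infty(\Omega)\cap W^{1,2}(\Omega)&\text{if }p>2,\\
L^\infty(\Omega)&\text{if }p\le2.
\end{cases}
\end{equation}
A weak solution is a function $u\in W^{1,p}_0(\Omega)$ with
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\psi=\int_\Omega f\psi
\qquad\text{for all }\psi\in W_0^{1,p}(\Omega).
\end{equation}
It is unique, because $\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone.

For $2\le q<\infty$ let $C(n,q)$ be the best constant in the Calder\'on--Zygmund inequality \cite[Corollary 9.10]{GT}
\begin{equation}\label{CZ}
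\|D^2z\|_{L^q(\R^n)}\le C(n,q)\|\Delta z\|_{L^q(\R^n)},
\qquad z\in W^{2,q}(\R^n)\text{ with compact support}.
\end{equation}
We measure matrices by the operator norm. The Euclidean norm gives a constant at least as large, so the results below hold for that choice too.

Mercuri, Riey and Sciunzi \cite[Theorem 1.3]{MRS} showed that $u\in W^{2,q}(\Omega)$ if
\begin{equation}\label{range}
|p-2|<\frac1{C(n,q)}\qquad\text{and, when $p>2$,}\qquad q<\frac{p-1}{p-2}.
\end{equation}
They assume that $\nabla u\ne0$ on $\partial\Omega$, that $f\in C(\Ob)$ if $p\le2$, and that $f\in W^{1,r}(\Omega)$ with $r>n$ if $p>2$. Such data belong to $X$. Their starting point, which we keep, is the formal equation
\[
-\Delta u=(p-2)\frac{D^2u\,\nabla u\cdot\nabla u}{|\nabla u|^2}+f|\nabla u|^{2-p}.
\]
The first term on the right is absorbed by means of \eqref{CZ}, as in the earlier work of Beir\~ao da Veiga and Crispo \cite{BC} on $p\le2$. The difficulty is to bound the last term when $p>2$. In \cite{MRS} this takes three ingredients: the $C^{1,\alpha}(\Ob)$ estimates of DiBenedetto, Tolksdorf and Lieberman, the weighted Hessian estimate of Damascelli and Sciunzi \cite{DS}, and a further test function argument with cut-offs and absorption. The last two steps are then repeated with other weights for the autonomous equation.

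A local form of the theorem was later obtained by Baratta, Sciunzi and Vuono \cite{BSV}. The weighted Hessian estimate was extended up to the boundary by Montoro, Muglia and Sciunzi \cite{MMS}, using Fermi coordinates, and by Spadaro and Vuono \cite{SV}, using a localized integral inequality that also covers rough domains. Recently Iandoli, Sciunzi, Spadaro and Vuono \cite{ISSV} proved interior $W^{2,q}$ estimates for the symmetric $p$-Laplace system without any $L^\infty$ bound on the gradient, controlling the cut-off terms by interpolation on annuli and an iteration lemma. They point out in \cite[Remark 1.10]{ISSV} that their proof adapts to local solutions of the scalar equation. The papers \cite{SV,ISSV} are the closest in method to this one.

Our proof uses the fact that a uniform bound on the singular term is more than is needed. It is enough to bound it by a power smaller than one of the norm that we are estimating. This leaves room to treat all boundary terms crudely, by the trace inequality.

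\begin{proposition}\label{key}
Let $q\ge2$, with $q<\frac{p-1}{p-2}$ if $p>2$. Let $\eps\in(0,1)$, let $v\in C^\infty(\Ob)$ vanish on $\partial\Omega$, and put
\begin{equation}\label{wh}
w=(\eps+|\nabla v|^2)^{1/2},\qquad h=-\dv(w^{p-2}\nabla v).
\end{equation}
If $\|h\|_X\le L$, then
\[
\|h\,w^{2-p}\|_{L^q(\Omega)}\le C\big(1+\|v\|_{W^{2,q}(\Omega)}\big)^\theta,
\]
where $\theta=\theta(p,q)\in[0,1)$ and $C=C(p,q,\Omega,L)$.
\end{proposition}

This proposition replaces all three ingredients above. It is proved by one integration by parts, with no truncation, cut-off or change of coordinates. It leads directly to the following theorem, which contains \cite[Theorem 1.3]{MRS}.

\begin{theorem}\label{main}
Let $p>1$ and $q\ge2$ satisfy \eqref{range}, let $f\in X$, and let $u$ be the weak solution of \eqref{EQ}. Then
\[
u\in W^{2,q}(\Omega).
\]
Moreover, given $\gamma\in(0,1)$, we have $u\in C^{1,\gamma}(\Ob)$ whenever $p$ lies in an open interval around $2$ that depends only on $n$ and $\gamma$.
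\end{theorem}

Nothing is assumed about $\nabla u$ on $\partial\Omega$. The theorem therefore applies as it stands to sign-changing solutions of
\begin{equation}\label{auto}
\begin{cases}
-\Delta_pu=f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
such as higher Dirichlet eigenfunctions.

\begin{theorem}\label{main2}
Let $f:\R\to\R$ be continuous, and locally Lipschitz if $p>2$. Let $u\in C^1(\Ob)$ be a weak solution of \eqref{auto}. If $q\ge2$ and \eqref{range} holds, then $u\in W^{2,q}(\Omega)$. The last assertion of Theorem \ref{main} holds as well.
\end{theorem}

This contains \cite[Theorem 1.4]{MRS}. For $p>2$, that result also requires $tf(t)>0$ for $t\ne0$, and $f(t)\sim c|t|^{k-1}t$ as $t\to0$ with $c,k>0$ and $\frac{2(k+1)}k<\frac{p-1}{p-2}$.

The contribution of this note is the shorter route, and the individual tools are known. Identity \eqref{identity} below is of Reilly--Grisvard type, see \cite[Section 3.1]{Gr}, and identities of this kind were applied to the $p$-Laplacian by Cianchi and Maz'ya \cite{CM}. Our field $W$ is, up to a cut-off, the test field of \cite{SV}, and it descends from \cite{DS}. Estimate \eqref{hess} is a rough form of the weighted estimates of \cite{DS,MMS,SV}. The factorization of the derivative of the stress field into two symmetric matrices is exploited in \cite{GM}. Odd reflection, and the pointwise bound of the source by the Hessian, are standard.

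\subsection{Remarks on the hypotheses}
\begin{itemize}
\item[A)] In \cite{MRS} the Calder\'on--Zygmund inequality is stated on $W^{2,q}_0(\Omega)$, where by scaling the best constant is that of \eqref{CZ}. It is then applied to functions in $W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$, where the best constant may be larger. We prove the theorems with the smaller constant, and so cover both readings. This is the only purpose of the reflection in Lemma \ref{linear}. With the larger constant, the interpolation at the end of its proof is all that is needed.
\item[B)] The second condition in \eqref{range} is known to be sharp. For $f=1$ on an annulus the solution is radial, with $r^{n-1}|u'|^{p-2}u'=(r_0^n-r^n)/n$ for some interior radius $r_0$. Hence $|u''|$ is comparable to $|r-r_0|^{-(p-2)/(p-1)}$ near $r_0$. We make no claim that the first condition is sharp.
\end{itemize}

\subsection{Organization of the paper}
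Section \ref{prelim} contains the regularization, the linear estimate and the proof of Proposition \ref{key}. The two theorems are deduced in Sections \ref{proof1} and \ref{proof2}.

\subsection{Notation}
\begin{itemize}
\item $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, $\|v\|_{1,q}=\|v\|_q+\|\nabla v\|_q$ and $\|v\|_{2,q}=\|v\|_{1,q}+\|D^2v\|_q$.
\item $(DV)_{ij}=\partial_jV_i$ for a vector field $V$, and $(a\otimes b)_{ij}=a_ib_j$.
\item $\nu$ is the outer unit normal of $\partial\Omega$, $\dv_\tau V=\dv V-(DV)\nu\cdot\nu$ is the tangential divergence, and $H=\dv_\tau\nu$.
\item $c$ and $C$ are positive constants that may change from line to line and never depend on $\eps$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{The regularized equation}
Apart from \eqref{CZ} and basic facts on Sobolev spaces, we quote only the classical solvability of nondegenerate quasilinear equations; see \cite[Chapter 4]{LU}, or \cite[Section 15.5 and Theorem 6.19]{GT}.
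\begin{itemize}
\item[(S)] \emph{For $p>1$, $\eps\in(0,1)$ and $h\in C^\infty(\Ob)$, there exists $v\in C^\infty(\Ob)$ that vanishes on $\partial\Omega$ and satisfies \eqref{wh}.}
\end{itemize}
The same regularization is used in \cite{MRS}. We need (S) only for fixed $\eps$, and take no estimate from it.

For $v,w,h$ as in \eqref{wh}, write
\[
S=D^2v,\qquad e=\nabla v/w,\qquad\text{so that }|e|\le1\text{ and }\nabla w=Se.
\]
For every real $a$ we then have
\begin{equation}\label{factor}
D(w^a\nabla v)=w^a(I+a\,e\otimes e)S.
\end{equation}
Taking the trace with $a=p-2$ gives
\begin{equation}\label{nondiv}
-\Delta v=(p-2)\,Se\cdot e+h\,w^{2-p}.
\end{equation}

\subsection{On the Calder\'on--Zygmund constant}
Up to a lower order term, the Dirichlet problem has almost the same constant as the whole space.

\begin{lemma}\label{linear}
Let $q\ge2$ and $K>C(n,q)$. There is $C=C(K,q,\Omega)$ such that
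\[
\|v\|_{2,q}\le K\|\Delta v\|_q+C\|v\|_1
\]
for every $v\in C^2(\Ob)$ that vanishes on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $d$ be the signed distance from $\partial\Omega$, negative in $\Omega$. For small $\delta>0$, the reflection $R(x)=x-2d(x)\nabla d(x)$ is a smooth involution of $\{|d|<2\delta\}$, with $d\circ R=-d$ and $DR=I-2\nabla d\otimes\nabla d+O(\delta)$. For $F$ defined on $\Ob$, let $F^*$ be its extension by $F\circ R$ to $\{0<d<2\delta\}$.

Take a smooth $\chi\ge0$ that vanishes exactly on $[1,\infty)$. Dividing by $(\chi(t)^q+\chi(-t)^q)^{1/q}$, we may assume that $\chi(t)^q+\chi(-t)^q=1$. With $\eta=\chi(d/\delta)$, the change of variables $R$ gives
\begin{equation}\label{fold}
\|\eta F^*\|_{L^q(\R^n)}=(1+O(\delta))\|F\|_q.
\end{equation}

Put $\sigma=1$, $Q=I$ in $\Omega$, and $\sigma=-1$, $Q=I-2\nabla d\otimes\nabla d$ outside. On $\partial\Omega$ the function $v$ vanishes and $\nabla v$ is normal, so the odd extension $\sigma v^*$ is $C^1$ across $\partial\Omega$. Thus $z=\eta\sigma v^*$ lies in $W^{2,q}(\R^n)$ and has compact support. By the chain rule,
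\[
D^2z=\eta\sigma\,Q(D^2v)^*Q+E,\qquad
\|E\|_{L^q(\R^n)}\le c\delta\|D^2v\|_q+C_\delta\|v\|_{1,q},
\]
with $c$ independent of $\delta$. Since $Q$ is symmetric and orthogonal, conjugation by $Q$ preserves the norm and the trace. Hence \eqref{CZ} and \eqref{fold} yield
\[
(1-c\delta)\|v\|_{2,q}\le(1+c\delta)\,C(n,q)\|\Delta v\|_q+C_\delta\|v\|_{1,q}.
\]
By interpolation (Ehrling's lemma), the last term is at most $\delta\|v\|_{2,q}+C'_\delta\|v\|_1$. It remains to choose $\delta$ small.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
\begin{proof}
Note that $w\le1+|\nabla v|$. If $p\le2$, H\"older's inequality gives $\|hw^{2-p}\|_q\le CL\|w\|_q^{2-p}$, and we take $\theta=2-p$.

Let $p>2$. Fix $s$ with $q<s<\frac{p-1}{p-2}$ and set $\beta=(p-2)(s-1)$, so that
\[
s>2,\qquad p-2<\beta<1.
\]
Consider the vector fields
\[
V=w^{p-2}\nabla v,\qquad W=w^{-\beta}\nabla v.
\]
By \eqref{factor}, $DV=w^{p-2}AS$ and $DW=w^{-\beta}BS$, where $A$ and $B$ are symmetric, $A\ge I$ and $B\ge(1-\beta)I$. The product of two positive semidefinite matrices has nonnegative trace, so
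\[
\tr(A\,SBS)\ge\tr(SBS)\ge(1-\beta)|S|^2.
\]
By \eqref{nondiv} we have $|hw^{2-p}|\le(n+p-2)|S|$. We use this for two of the $s$ powers of $|hw^{2-p}|$, and $|h|\le L$ for the others. Since $(2-p)(s-2)=p-2-\beta$, we obtain the pointwise bound
\begin{equation}\label{point}
|hw^{2-p}|^s\le C\,w^{p-2-\beta}|S|^2\le C\tr(DV\,DW).
\end{equation}

The right-hand side is a divergence up to a lower order term. Indeed, since $\dv V=-h$,
\[
\dv\big((DV)W\big)=\sum_{i,j}\partial_i(W_j\,\partial_jV_i)=\tr(DV\,DW)-W\cdot\nabla h.
\]
On $\partial\Omega$ both fields are normal, because $v=0$ there. From $V=(V\cdot\nu)\nu$ we get $\dv_\tau V=H\,V\cdot\nu$, and from $W=(W\cdot\nu)\nu$ we then get
\[
(DV)W\cdot\nu=(\dv V-\dv_\tau V)\,W\cdot\nu=-(h+H\,V\cdot\nu)\,W\cdot\nu.
\]
The divergence theorem now gives
\begin{equation}\label{identity}
\int_\Omega\tr(DV\,DW)=\int_\Omega W\cdot\nabla h-\int_{\partial\Omega}(h+H\,V\cdot\nu)\,W\cdot\nu.
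\end{equation}
As $p-2<\beta<1$, we have $|W|\le w^{1-\beta}\le1+w$ and $|V||W|\le w^{p-\beta}\le(1+w)^2$. By the Cauchy--Schwarz inequality and the trace inequality $\|\nabla v\|_{L^2(\partial\Omega)}\le C\|v\|_{2,2}$,
\begin{equation}\label{hess}
\int_\Omega\tr(DV\,DW)\le C\|1+w\|_2+C\int_{\partial\Omega}(1+w)^2\le C\big(1+\|v\|_{2,2}\big)^2.
\end{equation}
Finally, since $2\le q<s$, \eqref{point} and \eqref{hess} imply
\[
\|hw^{2-p}\|_q\le C\|hw^{2-p}\|_s\le C\big(1+\|v\|_{2,q}\big)^{2/s}.
\]
This is the claim with $\theta=2/s<1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

\begin{proof}
By extension and mollification, choose $f_\eps\in C^\infty(\Ob)$, bounded in $X$, with $f_\eps\to f$ almost everywhere as $\eps\to0$. Let $u_\eps$ be given by (S) with $h=f_\eps$, and let $w_\eps=(\eps+|\nabla u_\eps|^2)^{1/2}$.

Where $|\nabla u_\eps|\ge1$ we have $|\nabla u_\eps|^{p-2}\le2w_\eps^{p-2}$. Testing the equation with $u_\eps$ and using Poincar\'e's inequality, we find
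\[
\|\nabla u_\eps\|_p^p\le|\Omega|+2\int_\Omega f_\eps u_\eps\le|\Omega|+C\|\nabla u_\eps\|_p.
\]
So $(u_\eps)$ is bounded in $W_0^{1,p}(\Omega)$, and hence in $L^1(\Omega)$.

By \eqref{range} we can fix $K>C(n,q)$ with $K|p-2|<1$. Put $M_\eps=\|u_\eps\|_{2,q}$, which is finite. Lemma \ref{linear}, equation \eqref{nondiv} and Proposition \ref{key} give
\[
M_\eps\le K\|\Delta u_\eps\|_q+C\le K|p-2|\,M_\eps+C(1+M_\eps)^\theta.
\]
Since $K|p-2|<1$ and $\theta<1$, the numbers $M_\eps$ are bounded.

Along a sequence $\eps\to0$, therefore, $u_\eps$ converges to some $\bar u$ weakly in $W^{2,q}(\Omega)$ and in $W_0^{1,p}(\Omega)$. By Rellich's theorem we may assume that $\nabla u_\eps\to\nabla\bar u$ almost everywhere. The fields $w_\eps^{p-2}\nabla u_\eps$ are bounded in $L^{p/(p-1)}(\Omega)$ and converge to $|\nabla\bar u|^{p-2}\nabla\bar u$ almost everywhere, hence weakly. Thus $\bar u$ satisfies \eqref{weak}, and uniqueness gives $u=\bar u\in W^{2,q}(\Omega)$.

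Given $\gamma\in(0,1)$, take $q=n/(1-\gamma)>2$. Condition \eqref{range} holds whenever
\[
|p-2|<\min\Big\{\frac1{C(n,q)},\frac1{q-1}\Big\},
\]
and $W^{2,q}(\Omega)\subset C^{1,\gamma}(\Ob)$ by Morrey's theorem.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

\begin{proof}
Since $u\in C^1(\Ob)$, the function $f\circ u$ is bounded, and it is Lipschitz if $p>2$. So $f\circ u\in X$, and Theorem \ref{main} applies with this source term.
\end{proof}

\end{document}
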